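# Exact phase diagram of the Kuramoto model on a star graph with noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all stationary states of the Kuramoto model on an infinite star graph with noisy leaves, without truncating the Fokker–Planck equation. There is exactly one critical noise $D_c$, which we give in parametric form and as an expansion in the inverse hub factor. Below $D_c$, three states coexist between two critical couplings, both increasing with the noise. At $D_c$ the transition is continuous with exponent $1/3$, and above $D_c$ the order parameter is analytic. We also prove bistability at weak noise and, for a large hub factor, convergence of every solution to a stationary state throughout the crossover region.

## I. Introduction

In the Kuramoto model [1], a correlation between frequencies and node degrees can make synchronization abrupt [2]. The star graph is the simplest network with this property. Without noise its hysteresis loop is well understood [3, 4], and distributed frequencies and phase lags have also been treated [5, 6].

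Independent noise breaks the Watanabe–Strogatz and Ott–Antonsen (O-A) reductions [7, 8], although corrections can be computed perturbatively [9]. Golomb et al. [10] observed that noise removes the marginal states of sinusoidally coupled oscillators. The stationary state of one noisy phase in a constant field is classical [11, 12], and it has been applied to the complete graph [13].

The closest work is that of Alexandrov [14]. He derived the exact self-consistency equation for the noisy star, and then studied a one-mode O-A closure in its place. Numerical analysis of the closure, together with simulations, indicated that hysteresis ends at some noise level. The closure is not exact for $D>0$, and the value of this noise level was left open.

Here we prove the crossover for the full equation and for all parameter values, and we locate it exactly. In Section II we show that the velocity–force curve of one leaf has a single inflection point, and that its slope there grows with the coupling. The first fact uses Descartes' rule of signs for Laplace transforms [15]. In Section III these two facts give the whole phase diagram (Result 1). Section IV treats stability and global dynamics (Result 2), and Section V says what remains open. Longer computations are in the appendices.

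## II. Single leaf

### A. Stationary state

The phase $x$ of a leaf relative to a uniformly rotating hub has a density obeying
$$\partial_t\rho=-\partial_x[(\nu-\lambda\sin x)\rho]+D\,\partial_x^2\rho,\qquad \lambda,D>0. \tag{II.1}$$
The modes $\alpha_m=\int e^{imx}\rho\,dx$, $m\ge1$, satisfy
$$\dot\alpha_m=m\Big[(T\alpha)_m+\frac\lambda2\delta_{m1}\Big],\qquad (Tu)_m=(i\nu-Dm)u_m+\frac\lambda2(u_{m-1}-u_{m+1}), \tag{II.2}$$
with the convention $u_0=0$ inside $T$. The off-diagonal part of $T$ is antisymmetric, so in $\ell^2$
$$\operatorname{Re}(u,Tu)=-D\sum_m m|u_m|^2. \tag{II.3}$$

Put $a=\nu/D$ and $b=\lambda/D$, and measure time in units of $1/D$. The stationary solution is unique by (II.3). The Bessel recurrence shows that it is $\alpha_m=I_{m-ia}(b)/I_{-ia}(b)$. Its density obeys
$$\rho'=(a-b\sin x)\rho-\frac V{2\pi},\qquad V=a-b\operatorname{Im}\alpha_1, \tag{II.4}$$
where the mean velocity $V(a,b)$ is odd in $a$. For $a>0$ the periodic solution is
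$$\rho(x)=\frac V{2\pi}\int_0^\infty e^{-a\chi+b\cos x-b\cos(x+\chi)}d\chi .$$
Normalization gives Stratonovich's formula [11],
$$\frac1V=\int_0^\infty e^{-a\chi}g(\chi)\,d\chi,\qquad g(\chi)=I_0\Big(2b\sin\frac\chi2\Big). \tag{II.5}$$
Integrating the series of $I_0$ term by term, we get
$$V=\frac aP,\qquad P=\sum_{k\ge0}t_k,\qquad t_k=\binom{2k}{k}\frac{(b/2)^{2k}}{\prod_{j=1}^k(j^2+a^2)}. \tag{II.6}$$

We treat $\pi_k=t_k/P$ as a probability distribution on $k$ and write $\langle\cdot\rangle$ for its averages. The product formula for Bessel functions [16, Eq. 10.31.3] gives
$$|\Gamma(1+ia)\,I_{m-ia}(b)|^2=\sum_k t_k\binom{2k}{k-m}\Big/\binom{2k}{k}.$$
Taking $m=0,1$ and using $bI_n'=nI_n+bI_{n+1}$, we find
$$|\alpha_1|^2=\Big\langle\frac k{k+1}\Big\rangle,\qquad b\operatorname{Re}\alpha_1=\langle k\rangle. \tag{II.7}$$
Derivatives of such averages are covariances, because
$$b\,\partial_bt_k=2kt_k,\qquad \partial_at_k=-S_kt_k,\qquad S_k=\sum_{j=1}^k\frac{2a}{j^2+a^2}. \tag{II.8}$$
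Two increasing sequences have positive covariance. Hence, for $a>0$, $|\alpha_1|$ strictly increases with $b$ and strictly decreases with $a$. Writing derivatives as subscripts, we also have
$$V_a=\frac{1+a\langle S\rangle}P>0,\qquad bV_b=-2V\langle k\rangle<0. \tag{II.9}$$

### B. Inflection point

We count the intersections of $V$ with a line $\kappa a-\tau$, where $\kappa,\tau>0$. Let $G(a)=\int_0^{2\pi}e^{-a\chi}g\,d\chi>0$. Since $g$ is $2\pi$-periodic, $VG=1-e^{-2\pi a}$, and by analyticity this holds for all real $a$. Integration by parts yields
$$F(a):=(\kappa a-\tau-V)G=(\kappa-1)(1-e^{-2\pi a})+\int_0^{2\pi}e^{-a\chi}(\kappa g'-\tau g)\,d\chi. \tag{II.10}$$

The sign of the integrand is governed by
$$\frac{g'}g=b\cos\frac\chi2\;\Psi\Big(2b\sin\frac\chi2\Big),\qquad \Psi=\frac{I_1}{I_0}.$$
The function $\Psi$ is increasing and concave (Appendix A.1). On $(0,\pi)$ the ratio $g'/g$ is therefore a product of two positive concave functions, so it is log-concave. On $[\pi,2\pi]$ it is nonpositive. Thus the set where $\kappa g'\ge\tau g$ is an interval $[\chi_1,\chi_2]$. If this set is empty, put $\chi_1=\chi_2=\pi$.

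Define the cubic
$$q(\chi)=-(\chi-\chi_1)(\chi-\chi_2)\times\begin{cases}\chi,&\kappa\ge1,\\ 2\pi-\chi,&\kappa<1.\end{cases}$$
Then
$$q(-\partial_a)F=(\kappa-1)\big[q(0)-q(2\pi)e^{-2\pi a}\big]+\int_0^{2\pi}e^{-a\chi}q\,(\kappa g'-\tau g)\,d\chi>0,$$
since the first term is nonnegative and the integrand is positive almost everywhere. By Rolle's theorem, each factor $\partial_a+\chi_j=e^{-a\chi_j}\partial_ae^{a\chi_j}$ lowers the number of real zeros by at most one. So *the line meets $V$ at most three times, counted with multiplicity.*

Suppose now that $V_{aa}=0$ at some $a>0$. The tangent there has $\kappa=V_a>0$ and $\tau=aV\langle S\rangle>0$. The contact is therefore exactly threefold, and $F$ has no other zero. As $F(0)<0$, this forces $V_{aaa}<0$. Every positive zero of $V_{aa}$ is thus a strict downward crossing, so there is at most one.

By (II.6), $V_a(0)<1$, while $a-V$ is positive and tends to zero as $a\to\infty$. Hence $V_a$ exceeds $1$ somewhere and cannot increase forever. We conclude that *on $a>0$ the mobility $V_a$ has a single critical point $a_*(b)$, which is a nondegenerate maximum.* We denote the maximal value by $\mu(b)$. Both $a_*$ and $\mu$ are analytic by the implicit function theorem.

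### C. Maximal mobility

Let $\Theta=2\langle S\rangle+1/a$. Differentiating (II.9) with the help of (II.8) gives
$$\frac{bV_{ab}}{2V}=\langle k(S-\Theta)\rangle,\qquad \frac{V_{aa}}V=\Big\langle\sum_{j=1}^k\frac{4j^2}{(j^2+a^2)^2}\Big\rangle-\langle S(S-\Theta)\rangle. \tag{II.11}$$
At $a=a_*$ the second identity shows that $\langle S(S-\Theta)\rangle>0$. So there is a first index $n\ge1$ with $S_n>\Theta$.

The increments of $S_k$ decrease, so $k/S_k$ increases. Consequently $(k-nS_k/S_n)(S_k-\Theta)\ge0$ for every $k\ge0$. Averaging gives
$$\langle k(S-\Theta)\rangle\ge\frac n{S_n}\langle S(S-\Theta)\rangle>0,$$
and therefore
$$\mu'(b)=V_{ab}(a_*,b)>0. \tag{II.12}$$

Since $aS_k\le2k$, we have $1<\mu\le1+2\sum_kkt_k(0,b)$, so $\mu\to1$ as $b\to0$. In the original units, monotone convergence in (II.6) gives
$$D\,V(\nu/D,\lambda/D)\downarrow\sqrt{(\nu^2-\lambda^2)_+}\qquad(D\downarrow0,\ \nu\ge0). \tag{II.13}$$
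The limit has unbounded secant slopes, so $\mu\to\infty$ as $b\to\infty$. Thus *$\mu$ is an increasing bijection from $(0,\infty)$ onto $(1,\infty)$.*

## III. Star graph with noise

### A. Self-consistency equation

The model of [14] is
$$\dot\Phi=\beta\omega+\frac{\lambda\beta}N\sum_{j=1}^N\sin(\theta_j-\Phi),\qquad \dot\theta_j=\omega+\lambda\sin(\Phi-\theta_j)+\eta_j.$$
Here $\beta>0$, and the $\eta_j$ are independent white noises with correlator $2D\delta(t-t')$. Let $\Omega=|(\beta-1)\omega|$, which we assume positive. We may treat $\beta$ and $\Omega$ as independent parameters.

Put $x=\pm(\Phi-\theta_j)$, with the sign of $(\beta-1)\omega$. For $N\to\infty$ the model becomes (II.1) with
$$\nu(t)=\Omega-\beta\lambda\operatorname{Im}r(t),\qquad r=\alpha_1. \tag{III.1}$$
Up to complex conjugation, $r$ is the order parameter of [14]. By (II.4), stationary states correspond one to one to the roots $a$ of
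$$W(a,b):=(1+\beta)a-\beta V(a,b)=w,\qquad w=\Omega/D. \tag{III.2}$$
The function $W$ is odd in $a$, and for $a>0$ it satisfies $W>a$ and $W_b>0$. All roots therefore lie in $(0,w)$. A smaller root has a larger $|r|$.

### B. Critical points

We have $W_a=\beta(1+1/\beta-V_a)$. By Section II.C, the equation $\mu(b_c)=1+1/\beta$ has exactly one solution. Put $a_c=a_*(b_c)$ and $w_c=W(a_c,b_c)$. At this point
$$W_a=W_{aa}=0,\qquad W_{aaa}>0,\qquad W_{ab}<0,\qquad W_b>0. \tag{III.3}$$

For $b\le b_c$ the function $W$ is strictly increasing in $a$. For $b>b_c$ it has exactly two positive critical points, a nondegenerate maximum $a_1$ and a nondegenerate minimum $a_2>a_1$. The critical values $w_1(b)>w_2(b)$ are analytic, tend to $w_c$ as $b\downarrow b_c$, and satisfy $w_i'=W_b>0$.

These values are also unbounded. Otherwise $a_2<w_2$ would stay bounded as $b\to\infty$. Since $S_k\le\pi$, we would get $V_a(a_2)\le(1+\pi a_2)/P\to0$, whereas $V_a(a_2)=1+1/\beta$.

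Each $w_i$ is thus an increasing bijection from $(b_c,\infty)$ onto $(w_c,\infty)$. Equation (III.2) has three roots exactly when $w_2(b)<w<w_1(b)$. This is equivalent to $w>w_c$ and $\lambda^b<\lambda<\lambda^f$, where the backward and forward couplings are
$$\lambda^b=D\,w_1^{-1}(\Omega/D),\qquad \lambda^f=D\,w_2^{-1}(\Omega/D). \tag{III.4}$$

A root with $W_a>0$ is analytic in $b$ and has $da/db=-W_b/W_a<0$, so $|r|$ increases along it. A root with $W_a\le0$ requires $w\ge w_c$. At $w=w_c$, (III.3) gives $(a-a_c)^3\sim-6(b-b_c)W_b/W_{aaa}$, and $|r|$ inherits this singularity because $\partial_a|r|<0$. Also by (III.3),
$$w_1-w_2=-\int_{a_1}^{a_2}W_a\,da\sim\text{const}\cdot(b-b_c)^{3/2}.$$
Since $w_i'\to W_b>0$, the same power governs $\lambda^f-\lambda^b$.

It remains to follow the thresholds as $D$ varies. In the original units, (III.2) reads
$$(1+\beta)\nu-\frac{\beta\nu}P=\Omega,\qquad P=\sum_k\binom{2k}k\frac{(\lambda/2)^{2k}}{\prod_{j\le k}(j^2D^2+\nu^2)}. \tag{III.5}$$
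At either threshold the $\nu$-derivative of the left side vanishes. Hence $d\lambda/dD=-\partial_DP/\partial_\lambda P>0$.

By (II.13) and Dini's theorem, as $D\to0$ the left side of (III.5) converges locally uniformly to
$$W_0(\nu)=(1+\beta)\nu-\beta\sqrt{(\nu^2-\lambda^2)_+}.$$
This function has a strict local maximum of height $(1+\beta)\lambda$ and a strict local minimum of height $\sqrt{2\beta+1}\,\lambda$. Strict extrema persist under uniform approximation, and $W$ has only one of each kind on $a>0$. So the increasing functions $\lambda\mapsto Dw_i(\lambda/D)$ converge to these two linear functions, and their inverses converge as well.

We have proved the following, apart from the expansion (III.7), which is computed in Appendix A.2.

**Result 1 (phase diagram).** *Let $\beta,\Omega>0$, and let $V=\sinh(\pi a)/(\pi|I_{ia}(b)|^2)$ be the function (II.6). The system $V_a=1+1/\beta$, $V_{aa}=0$ has exactly one solution with $a_c,b_c>0$. Set*
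$$\boxed{D_c=\frac{\Omega}{(1+\beta)a_c-\beta V(a_c,b_c)},\qquad \lambda_c=b_cD_c.} \tag{III.6}$$

1. *For $D<D_c$ there are exactly three stationary states if $\lambda^b<\lambda<\lambda^f$, two at the endpoints, and one otherwise. Coexisting states have different $|r|$. The middle state merges with the most coherent one at $\lambda^b$ and with the least coherent one at $\lambda^f$.*
2. *As $D$ grows from $0$ to $D_c$, the couplings $\lambda^b$ and $\lambda^f$ increase strictly to $\lambda_c$. They start from the noiseless values $\Omega/(\beta+1)$ and $\Omega/\sqrt{2\beta+1}$ of [4]. Near $D_c$, $\lambda^f-\lambda^b\sim\mathrm{const}\cdot(D_c-D)^{3/2}$.*
3. *For $D=D_c$ the state is unique and continuous in $\lambda$, with $|r|-|r_c|\sim\mathrm{const}\cdot(\lambda-\lambda_c)^{1/3}$.*
4. *For $D>D_c$ the state is unique, and $|r|$ is analytic and strictly increasing in $\lambda$.*

*Both constants are positive. For large $\beta$,*
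$$\frac\Omega{D_c}=3\sqrt3\Big[1+\frac{100}{49\beta}+O(\beta^{-2})\Big],\qquad \lambda_c=\frac{4\Omega}{3\sqrt{3\beta}}\Big[1-\frac{18}{49\beta}+O(\beta^{-2})\Big]. \tag{III.7}$$

For $\beta=10$ and $\omega=1$, the two displayed terms give $D_c\approx1.44$. The simulations reported in [14] place the continuous transition near $D=1.5$. The O-A closure gives the correct leading term of $\Omega/D_c$, but has $2$ in place of $100/49$ (Appendix A.2).

## IV. Stability

### A. Linear stability

Let $M=\operatorname{diag}(1,2,\dots)$. By (II.3), the operator $R(s)=(sM^{-1}-T)^{-1}$ exists for $\operatorname{Re}s\ge0$, with $\|R\|\le1/D$. For a stationary state $\alpha$, put $y(s)=(R(s)\alpha)_1$.

The linearization of (II.1), (III.1) on perturbations of zero mass has discrete spectrum. For a mode proportional to $e^{st}$, the variations of $\alpha_1$ and $\alpha_{-1}$ are $iy(s)\delta\nu$ and $-i\overline{y(\bar s)}\delta\nu$. The eigenvalues with $\operatorname{Re}s\ge0$ are therefore the roots of
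$$1+\beta H(s)=0,\qquad H(s)=\frac\lambda2\Big[y(s)+\overline{y(\bar s)}\Big]. \tag{IV.1}$$
We call the state linearly stable if there are none.

Differentiating the stationary equation gives $\partial_\nu\alpha=iR(0)\alpha$, so $1+\beta H(0)=W_a$. For real $s>0$, the function $H$ is real, and (II.3) gives
$$(s+D)|y|^2\le\sum_m\frac{|\alpha_m|^2}{s/m+Dm}.$$
Hence $H\to0$ as $s\to+\infty$. The middle state has $W_a<0$, so it always has a positive eigenvalue.

The outer states at weak noise are treated in Appendix B. The least coherent one needs care, because it is only neutrally stable at $D=0$.

### B. Lyapunov function

Set $D=1$, so that $a(t)=w-\beta b\operatorname{Im}\alpha_1(t)$. The drift is smooth and bounded, so solutions are global and smooth for $t>0$. Let $\alpha^*(a)$ be the stationary solution of (II.2) for frozen $a$. Define
$$e=\alpha-\alpha^*(a(t)),\qquad \xi=\partial_a\alpha^*,\qquad \|e\|_\pm^2=\sum_m m^{\pm1}|e_m|^2.$$
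Then $\dot e=MTe-\dot a\,\xi$, and
$$\frac12\frac d{dt}\|e\|_-^2=-\|e\|_+^2-\dot a\sum_m\frac{\operatorname{Re}(\bar\xi_me_m)}m. \tag{IV.2}$$

The feedback (III.1) and its time derivative give
$$\operatorname{Im}e_1=\frac{w-W(a)}{\beta b},\qquad -\frac{\dot a}{\beta b}=a\operatorname{Re}e_1-\operatorname{Im}e_1-\frac b2\operatorname{Im}e_2. \tag{IV.3}$$
By (II.4) and (II.7),
$$\xi_1=-aC+i\,\frac{1-V_a}b,\qquad C=\frac{\operatorname{Cov}(k,\sigma_k)}b>0,\qquad \sigma_k=\sum_{j=1}^k\frac2{j^2+a^2}.$$

We use (IV.3) to eliminate $e_1$ from the sum in (IV.2). One of the resulting terms is $\dot a$ times a function of $a$, and we move it to the left side. With
$$\mathcal L=\tfrac12\|e\|_-^2+U(a),\qquad U'=\frac{(bC+V_a-1)(W-w)}{\beta b^2},$$
we obtain the exact identity
$$\dot{\mathcal L}=-\|e\|_+^2-\frac C{\beta b}\dot a^2-\dot a\,\ell,\qquad \ell=\sum_{m\ge2}\frac{\operatorname{Re}(\bar\xi_me_m)}m-\frac{bC}2\operatorname{Im}e_2. \tag{IV.4}$$
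Appendix A.3 shows that for $b\le1$ and all real $a$,
$$\ell^2\le0.39\,b^3C\,\|e\|_+^2,\qquad bC+V_a-1>0. \tag{IV.5}$$
The last two terms of $\dot{\mathcal L}$ add up to at most $\beta b\,\ell^2/(4C)$. If also $\beta b^4\le10$, it follows that
$$\dot{\mathcal L}\le-\tfrac1{40}\|e\|_+^2.$$

Since $|\alpha_m|\le1$, both $a$ and $\dot a$ are bounded. Hence $\mathcal L$ is bounded below, and $\|e\|_-^2$ is bounded and integrable on $t\ge1$. By (IV.2) its derivative is bounded above, so $\|e\|_-\to0$. Then (IV.3) gives $W(a(t))\to w$. The roots are finite in number, so $a(t)$ converges to one of them.

By (IV.5), a root with $W_a>0$ is a nondegenerate local minimum of $\mathcal L$. It is therefore asymptotically stable. Together with Appendix B, this gives our second result.

**Result 2 (dynamics).** *Let $\beta,\Omega>0$.*

1. *Whenever three stationary states coexist, the middle one is linearly unstable.*
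2. *Fix $\lambda$ and let $D>0$ be small enough. The least coherent state is linearly stable if $\lambda<\Omega/\sqrt{2\beta+1}$. The most coherent state is linearly stable if $\lambda>\Omega/(\beta+1)$.*
3. *If $\max(\beta,10)\,\lambda^4\le10D^4$, every solution converges to a stationary state in the norm $\|\cdot\|_-$. Every state with $W_a>0$ is then asymptotically stable.*

For $\beta\ge50$ the third item covers the crossover. To see this, take $a=\sqrt3$ and choose $b$ so that $P=1+u$ with $u=5/(2\beta)$. Then $b^2/8=t_1<u$. Since $aS_k\ge3/2$ for $k\ge1$, (II.9) gives
$$V_a-1\ge\frac{u/2-u^2}{(1+u)^2}>\frac1\beta.$$
Hence $b_c^2<20/\beta$. The condition of item 3 thus holds in a neighbourhood of $(\lambda_c,D_c)$. It also holds on the entire hysteresis loop whenever $(40/\beta)^{1/4}D_c\le D<D_c$.

## V. Conclusion

We have obtained the stationary phase diagram of the noisy star graph from the full Fokker–Planck equation, for all parameter values. The coexistence region lies between two increasing curves that meet in a single cusp. A continuous transition occurs only at this cusp, whose position is (III.6). This answers the question about the crossover noise left open in [14].

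The dynamical statements are less complete. Outside the two regimes of Result 2, we have not proved that the outer states are stable. Outside the regime of its third item, we have not excluded non-stationary attractors. Switching between the stable states at finite $N$ is another natural problem.

## Appendix A: Technical details

### 1. Concavity of the Bessel ratio

This property is known [17], and we include a short proof. The derivative $\Psi'(x)$ is the variance of the cosine under a von Mises law, so it is positive. Differentiating $\Psi'=1-\Psi/x-\Psi^2$ twice shows that at any zero of $\Psi''$ with $x>0$,
$$\Psi'''=-4\Psi\Psi'/x-2\Psi'^2<0.$$
Since $\Psi=x/2-x^3/16+\dots$, the function $\Psi''$ starts negative, and it cannot reach zero from below.

### 2. Computation of the critical point for large $\beta$

Put $\Gamma=\beta b^2/2$. By (II.6), $W$ is analytic in $(a,\Gamma,1/\beta)$ near $1/\beta=0$, and
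$$W=a+\Gamma f_1+\frac{\Gamma^2}\beta f_2+O(\beta^{-2}),\qquad f_1=\frac a{1+a^2},\qquad f_2=\frac{a(a^2-5)}{2(1+a^2)^2(4+a^2)}.$$
At $1/\beta=0$ the system $W_a=W_{aa}=0$ has the solution $a=\sqrt3$, $\Gamma=8$. There
$$f_1=\frac{\sqrt3}4,\quad f_1'=-\frac18,\quad f_1'''=\frac3{16},\quad f_2=-\frac{\sqrt3}{112},\quad f_2'=\frac{41}{784}.$$
The Jacobian is nonzero, so the solution continues analytically in $1/\beta$. By uniqueness it is the point of Section III.B.

Write $\Gamma=8+\Gamma_1/\beta+\dots$. The condition $W_a=0$ gives $\Gamma_1=512f_2'=1312/49$. The coefficient of $1/\beta$ in $w_c$ is $\Gamma_1f_1+64f_2=300\sqrt3/49$. Together with $\lambda_c=\Omega\sqrt{2\Gamma/\beta}/w_c$, this yields (III.7).

The closure $\alpha_2=\alpha_1^2$ of [14] leads to $(1-ia)\alpha_1=b(1-\alpha_1^2)/2$. It keeps $f_1$ but replaces $f_2$ by $a(a^2-3)/[2(1+a^2)^3]$. The same steps then give $\Gamma_1=24$ and $w_c=3\sqrt3(1+2/\beta+\dots)$.

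### 3. Bounds for the Lyapunov function

Let $b\le1$ and $n=1+a^2$, and write $\alpha$ for $\alpha^*$. We have $P\le I_0(1)^2<1.61$. The ratio $t_{k+1}/t_k$ gives
$$\langle k\,\phi(k)\rangle=b^2\Big\langle\frac{(k+\frac12)\,\phi(k+1)}{(k+1)^2+a^2}\Big\rangle.$$
The choice $\phi=1$ gives $\langle k\rangle\le b^2(\frac1{2n}+\frac14\langle k\rangle)$. The choice $\phi=k$ gives $\langle k^2\rangle\le b^2(\frac12+\frac14\langle k\rangle)$. With these and $\phi=\frac{k-1}{k+1}$, we find
$$\langle k\rangle\le\frac{2b^2}{3n},\qquad \langle k^2\rangle\le\frac{2b^2}3,\qquad \Big\langle\frac{k(k-1)}{k+1}\Big\rangle\le\frac{b^2\langle k\rangle}n\le\frac{2b^4}{3n^2}. \tag{A.1}$$

Next, $bC=\sum_{j<k}\pi_j\pi_k(k-j)(\sigma_k-\sigma_j)$. Keeping only $j=0$ gives a lower bound, and $\sigma_k-\sigma_j\le2(k-j)/n$ gives an upper bound:
$$\frac{b^2}{n^2P^2}\le\frac{2(P-1)}{nP^2}\le bC\le\frac{4b^2}3. \tag{A.2}$$
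By (II.9), $V_a\ge1/P+2a^2(P-1)/(nP^2)$. Therefore
$$bC+V_a-1\ge\frac{(P-1)(2-P)}{P^2}>0,$$
which is the second inequality in (IV.5).

For the first, (II.3) and (II.7) give $\sum_mm|\alpha_m|^2=\langle k\rangle/2$. Subtracting $|\alpha_1|^2$, we get
$$\sum_{m\ge2}\frac{|\alpha_m|^2}m\le\frac14\sum_{m\ge2}m|\alpha_m|^2=\frac18\Big\langle\frac{k(k-1)}{k+1}\Big\rangle\le\frac{b^4}{12n^2}.$$

The vector $\xi$ solves $T\xi=-i\alpha$. Multiplying row $m$ by $(-1)^{m-1}\alpha_m$ and summing gives $\xi_1=(2i/b)\sum_m(-1)^{m-1}\alpha_m^2$. Hence $|\xi_1|\le\langle k\rangle/b\le2b/(3n)$. Multiplying the rows $m\ge2$ by $\bar\xi_m$, summing, and taking the real part gives
$$X:=\Big(\sum_{m\ge2}m|\xi_m|^2\Big)^{1/2}\le\frac{b|\xi_1|}{\sqrt8}+\frac{b^2}{\sqrt{12}\,n}\le0.525\,\frac{b^2}n.$$
The Cauchy–Schwarz inequality and (A.2) now yield
$$|\ell|\le\Big(\frac X4+\frac{bC}{\sqrt8}\Big)\|e\|_+\le(0.132\cdot1.61+0.409)\,b^{3/2}\sqrt C\,\|e\|_+.$$
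The square of the numerical factor is less than $0.39$.

## Appendix B: Weak noise details

### 1. Most coherent state

Use the units of Section II.A. Write a perturbation of $\rho$ as $\rho h$ with $\int\rho h=0$, and let $Y=b\int\rho h\sin x$, so that $\delta a=-\beta Y$. The linearized equation and (II.4) give
$$\frac12\frac d{dt}\int\rho h^2=-\int\rho h'^2-\beta Y(Y+V\bar h)\le-\int\rho h'^2+\frac\beta4V^2\bar h^2,$$
where $\bar h=\frac1{2\pi}\int h$.

Since $h$ vanishes somewhere on the circle, $|\bar h|\le\frac12\int|h'|$. Dividing (II.4) by $\rho$ and integrating gives $\int\rho^{-1}=4\pi^2a/V$. Therefore $V^2\bar h^2\le\pi^2aV\int\rho h'^2$. By the Poincaré inequality, the state is linearly stable whenever
$$\boxed{\pi^2\beta\,a^2/P<4.}$$

Fix $\lambda>\Omega/(1+\beta)$. As $D\to0$, the smallest root $\nu$ of (III.5) tends to $\Omega/(1+\beta)<\lambda$. Choose $\eta>0$ so that $\nu^2+\eta^2<\lambda^2$ in the limit. For $k=\lfloor\eta/D\rfloor$,
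$$P\ge t_k\ge\frac1{2k+1}\Big(\frac{\lambda^2}{\nu^2+\eta^2}\Big)^k.$$
This grows exponentially in $1/D$, so the criterion holds for small $D$.

### 2. Least coherent state

Use the original units and fix $\lambda<\Omega/\sqrt{2\beta+1}$. As $D\to0$, the largest root $\nu$ of (III.5) tends to a point where $\nu>\lambda$ and $W_0'>0$. Put
$$v=\sqrt{\nu^2-\lambda^2},\qquad c=\frac\nu v,\qquad z=\frac{i(\nu-v)}\lambda.$$
In the limit $|z|<1$ and $1<c<1+1/\beta$. Error terms for sequences below are in $\ell^2$.

*Resolvent bound.* Write $T=iK-DM$, where $K$ is Hermitian and $K\ge\nu-\lambda$. Summing the inequalities
$$\lambda|u_mu_{m+1}|\le\frac{\nu-v}2\,\frac{m+1}m|u_m|^2+\frac{\nu+v}2\,\frac m{m+1}|u_{m+1}|^2$$
gives $K\ge vM^{-1}$. Fix $\vartheta<1$. For $|\operatorname{Im}s|\le\vartheta v$ we then have $K-(\operatorname{Im}s)M^{-1}\ge(1-\vartheta)(\nu-\lambda)$. Hence $\|R(s)\|=O(1)$ in this strip.

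*Polynomial calculus.* For a polynomial $p(m)$ with $p(0)=0$,
$$T(pz^m)=(i\mathcal Kp-Dmp)z^m,\qquad \mathcal Kp=\nu p(m)-\frac{\nu+v}2p(m-1)-\frac{\nu-v}2p(m+1).$$
In particular $\mathcal Km=v$ and $\mathcal Km^2=2vm-\nu$. The operator $m\mathcal K$ is triangular on these polynomials, with eigenvalues $v,2v,3v,\dots$. It is symmetric for the weight $|z|^{2m}/m$.

Its eigenvector for $2v$ is $p_2=m(m-c)$. Expanding $m^2p_2$ in eigenvectors gives a polynomial $\tilde p$ with $\tilde p(0)=0$ and
$$i(m\mathcal K-2v)\tilde p=m^2p_2-\gamma_2p_2.$$
Here $\gamma_2>0$, because by orthogonality it is a weighted mean of $m^2$. It follows that
$$(sM^{-1}-T)\big[(p_2+D\tilde p)z^m\big]=(s-2iv+D\gamma_2)(m-c)z^m+O\big(D|s-2iv|+D^2\big). \tag{B.1}$$

Substitution into the stationary equation, together with $\|R(0)\|=O(1)$, gives
$$\alpha_m=\Big[1-\frac{iD(m^2+cm)}{2v}\Big]z^m+O(D^2).$$
Stationarity also implies the exact identity $(TM\alpha)_m=-\frac\lambda2(\alpha_{m-1}+\alpha_{m+1})$, with $\alpha_0=1$. Inserting the expansion on its right side, we get
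$$(sM^{-1}-T)M\alpha=(s-iv+D\gamma_1)\alpha+Dc(m-c)z^m+O(D^2),\qquad \gamma_1=\frac{3c^2-1}2. \tag{B.2}$$
Applying $R(s)$ to (B.1) and (B.2) and taking first components yields
$$\boxed{y(s)=\frac1{s-iv+D\gamma_1}\Big[\alpha_1+\frac{Dc(c-1)z}{s-2iv+D\gamma_2}+\epsilon(s)\Big].} \tag{B.3}$$
Uniformly on $\operatorname{Re}s\ge0$ we have $\epsilon=O(D)$, and in the strip $\epsilon=O(D^2)$.

*Exclusion of roots.* Suppose that (IV.1) has roots $s$ with $\operatorname{Re}s\ge0$ along a sequence $D\to0$. We may assume that $\operatorname{Im}s\ge0$ and that $s$ has a finite or infinite limit. Since $H(s)=-1/\beta$, formula (B.3) rules out three cases.

- If $s\to\infty$, then $H\to0$.
- If $s-iv\to0$, then $|H|\to\infty$.
- If $s-2iv\to0$, then $H=\frac{c-1}3+\frac{c(c-1)^2D}{2(s-2iv+D\gamma_2)}+o(1)$, which has positive real part.

In the remaining case $H=H_0+o(1)$, where $H_0(s)=-(c-1)v^2/(s^2+v^2)$. Hence $s-s_0\to0$, where
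$$s_0=iv\zeta,\qquad \zeta=\sqrt{1-\beta(c-1)}\in(0,1).$$
For a suitable $\vartheta$ this point lies inside the strip. Near it, (B.3) gives $H=H_0+DH_1+O(D^2)$ with $H_1$ rational and
$$H_1(s_0)=\frac{i(c-1)}{2v}\big[Q(\zeta)-Q(-\zeta)\big],\qquad Q(\zeta)=\frac{1+c}{2(1-\zeta)}-\frac{c(c-1)}{(1-\zeta)(2-\zeta)}+\frac{\gamma_1}{(1-\zeta)^2}.$$

The $j$-th Taylor coefficient of $Q$ is
$$\frac{1+c}2-c(c-1)(1-2^{-j-1})+(j+1)\gamma_1.$$
It is positive, because $\gamma_1>c(c-1)$. So $H_1(s_0)$ is a positive multiple of $i$. The same holds for $H_0'(s_0)=2s_0(c-1)v^2/(s_0^2+v^2)^2$. Therefore
$$s=s_0-D\,\frac{H_1(s_0)}{H_0'(s_0)}+o(D)$$
has negative real part for small $D$. This contradiction proves linear stability.
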